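\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
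\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\kb}{\overline k}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[A Residue Pairing and the Herbrand--Ribet Theorem]{A Residue Pairing and the Herbrand--Ribet Theorem over Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a residue pairing between the class module of a Hayes module and logarithmic differentials, and we use it to compute the dual of the class module modulo a prime. We then show that the logarithmic derivatives of torsion points encode critical values of Hecke $L$-series in characteristic $p$. As an application we prove a Herbrand--Ribet theorem over every global function field: a prime divides the algebraic part of a critical value of small weight exactly when the corresponding eigenspace of the class module is nonzero. Such a theorem was previously known for the coefficient ring $\F_q[\theta]$. We make no assumption on the genus, the class number or the degree of the place at infinity. We also work out an example in genus one.
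\end{abstract}

\subjclass[2010]{Primary 11G09; Secondary 11M38, 11R58, 11R60}
\keywords{Herbrand--Ribet theorem, Hayes modules, class modules, Goss zeta values, Hecke characters, Cartier operator}

\maketitle

\tableofcontents

\section{Introduction}
The theorem of Herbrand and Ribet explains the prime divisors of the Bernoulli numbers. Let $p$ be an odd prime, let $\chi$ be the cyclotomic character modulo $p$, and let $n$ be even with $0<n<p-1$. Then by \cite{Her32} and \cite{Rib76},
\begin{equation}\label{E:classical}
p \ \Big|\ \frac{\zeta(n)}{(2\pi i)^n}\quad\Longleftrightarrow\quad \bigl(\F_p\otimes\Pic\Z[\mu_p]\bigr)(\chi^{1-n})\neq 0.
\end{equation}

In this paper we prove an analogue of \eqref{E:classical} over an arbitrary global function field $K$. Fix a place $\infty$ of $K$ and let $A$ be the ring of functions regular away from $\infty$. The multiplicative group is replaced by a Hayes module $\phi$, that is, a sign-normalized Drinfeld $A$-module of rank one. The class group is replaced by Taelman's class module $H(\phi/R)$ (Definition \ref{D:class module}).

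We first state the special case which concerns Goss's zeta values
\[\zeta_A(n)=\sum_{0\neq\fa\subset A}[\fa]^{-n}.\]
Here $[\fa]\in\overline K$ is Goss's exponentiation of ideals \cite[\S 8.2]{Gos96}, which sends a principal ideal to its monic generator. Let $\F_q$ be the constant field of $K$, let $\fp$ be a prime of $A$, and let $\fP$ be a prime of $\overline K$ above $\fp$, with residue field $\kb$. Let $R$ be the integral closure of $A$ in the $\fp$-torsion field of $\phi$, and let $\tilde\pi$ be a period of $\phi$ which generates the period lattice locally at $\fp$. An ideal $\fa$ prime to $\fp$ gives two maps from the class module of $\phi$ to that of a conjugate of $\phi$: the Artin symbol $\sigma_\fa$ and the isogeny $\phi_\fa$.

\begin{theorem}\label{T:intro} (Special case of Theorem \ref{T:main}) Suppose that $\infty$ has degree one, and let $n$ be a multiple of $q-1$ with $0<n<|A/\fp|-1$. Then $\fP$ divides the $\fP$-integral number $\zeta_A(n)/\tilde\pi^n$ if and only if there is a nonzero $x\in\kb\otimes_AH(\phi/R)$ such that
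\[\sigma_\fa(x)=[\fa]^{-n}\,\phi_\fa(x)\]
for all ideals $\fa\subset A$ prime to $\fp$.
\end{theorem}

Theorem \ref{T:main} allows $\infty$ to have any degree, and it applies to Hecke characters of any conductor prime to $\fp$. By Lemma \ref{L:lifting}, it gives a criterion for every nontrivial character $\Gal(K^{\mathrm{ab}}/K)\to\kb^\times$ which is split at $\infty$.

For $A=\F_q[\theta]$, Theorem \ref{T:intro} is the theorem of Taelman \cite{Tae12}. Angl\`es and Taelman \cite{AT15} gave a second proof by means of an equivariant class formula, and Angl\`es, Pellarin and Tavares Ribeiro \cite[Thm. 9.16]{APT16} generalized the theorem over the same ring. For other rings $A$ there are class formulas (see \cite{ANT17}, \cite{Mor18}, \cite{ANT22}), but to our knowledge no Herbrand--Ribet theorem has been proved. There is also an older literature on Kummer's criterion for divisor class groups, including \cite{GS85}, \cite{Oka91} and \cite{Shu94}. Divisor class groups do not account for all the prime divisors of the zeta values at positive integers, as Taelman points out in \cite[\S 1]{Tae12}.

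Several difficulties appear once we leave $\F_q[\theta]$. The Galois group over $K$ moves $\phi$, so it has no obvious action on the class module. The prime $\fp$ need not be principal, and its residue field grows in the torsion field. Finally, the characteristic may divide the class number of $A$. In that case the Galois modules are not semisimple, and the components of the unit group are not of rank one.

Our main tool is a residue pairing which identifies the dual of $H(\phi/R)/\fp$ with a space of logarithmic differentials (Theorem \ref{T:duality}). This space does not depend on $\phi$, and so it supplies the missing Galois action. For the Carlitz module, Taelman obtained such a description from the flat duality of Artin and Milne and Raynaud's classification of group schemes \cite[Thm. 2]{Tae12} (see also \cite{AT12}). Our construction uses only additive polynomials and residues. The plan of the proof is Taelman's: one combines a duality theorem, the expansion of a special unit and an index formula. The expansion goes back to Kummer's logarithmic derivatives, as adapted by Coates and Wiles \cite{CW77} and by Okada \cite{Oka91}. The index formula is of the kind found in \cite{GR81} and \cite{Pop99}, and we deduce it from theorems of Hayes \cite{Hay85} and of Goss and Sinnott \cite{GS85}.

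In Section \ref{S:review} we review Hayes modules, class modules and Hecke characters. In Section \ref{S:pairing} we construct the pairing. In Section \ref{S:values} we relate torsion points to $L$-values. In Section \ref{S:criterion} we prove the main theorem and a reflection theorem, and we compute an example on an elliptic curve.

\section{Review of Hayes Modules and Hecke Characters}\label{S:review}
Let $K$ be a global function field of characteristic $p$ with constant field $\F_q$, and let $\infty$ and $A$ be as above. Let $K_\infty$ be the completion at $\infty$, with residue field $\F_\infty$. Let $\C_\infty$ be the completion of an algebraic closure of $K_\infty$, and let $\overline K$ be the algebraic closure of $K$ in $\C_\infty$. We normalize the valuation of $\C_\infty$ by $v_\infty(K^\times)=\Z$. We fix a sign function $\sgn:K_\infty^\times\to\F_\infty^\times$ and call $x$ positive if $\sgn(x)=1$. Ideals of $A$ are nonzero, congruences in $K^\times$ are multiplicative, and $\sigma_\fa$ denotes the Artin symbol of $\fa$.

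A \emph{Hayes module} is a $\sgn$-normalized Drinfeld $A$-module $\phi$ of rank one over $\C_\infty$. For an ideal $\fa$, we let $\phi_\fa(X)$ be the monic separable additive polynomial with zero set $\phi[\fa]$, and we let $\partial\phi_\fa$ be its coefficient of $X$. It is an isogeny from $\phi$ to a Hayes module denoted $\fa*\phi$. We write $e_\Lambda$ for the exponential function of a lattice $\Lambda$. The following facts are due to Hayes; see \cite{Hay92} and \cite[Ch. 4 and 7]{Gos96}.

\begin{theorem}[Hayes]\label{T:Hayes}
Let $F$ be the narrow Hilbert class field of $A$, and let $B$ be the integral closure of $A$ in $F$.
\begin{enumerate}
\item The polynomials $\phi_a$ and $\phi_\fa$ have coefficients in $B$. The narrow class group acts simply transitively on the Hayes modules by $*$. We have $\sigma_\fa\phi=\fa*\phi$ and $\phi_{\fa\fb}=(\fa*\phi)_\fb\circ\phi_\fa$, and $\phi_{aA}=\phi_a$ for positive $a$.
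\item We have $\partial\phi_\fa B=\fa B$. For a prime $\fq$, the polynomial $\phi_\fq(X)/X$ is Eisenstein at each prime of $B$ above $\fq$.
\item If $\phi$ has period lattice $\Lambda$, then $\fa*\phi$ has period lattice $\Lambda'=\partial\phi_\fa\,\fa^{-1}\Lambda$, and $\phi_\fa(e_\Lambda(X))=e_{\Lambda'}(\partial\phi_\fa X)$.
\item For $\fn\neq A$, the field $F_\fn=F(\phi[\fn])$ is the narrow ray class field modulo $\fn$, and $\Gal(F_\fn/F)\cong(A/\fn)^\times$. We have $\sigma_\fa(\lambda)=\phi_\fa(\lambda)$ for $\lambda\in\phi[\fn]$ and $\fa$ prime to $\fn$.
\item The decomposition group $G_\infty$ of $\infty$ in $\Gal(F_\fn/K)$ consists of the $\sigma_{xA}$ with $x\equiv1\bmod\fn$. It has order $|\F_\infty^\times|$.
\end{enumerate}
\end{theorem}

For a character $\rho$ of $\Gal(F_\fn/K)$ with values in a field of characteristic zero, let $L(\rho,u)$ be its Artin $L$-function in the variable $u=q^{-s}$. Let $L_\fn(\rho,u)$ be the same function with the Euler factors at the primes dividing $\fn$ removed. The factor at $\infty$ is kept.

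\begin{theorem}[Hayes \cite{Hay85}]\label{T:Stark}
Let $\fn\neq A$, let $\lambda$ generate $\phi[\fn]$, and let $\rho\neq1$ be trivial on $G_\infty$. Then
\[L_\fn(\rho,1)=\sum_{\sigma\in\Gal(F_\fn/K)/G_\infty}\rho(\sigma)\,v_\infty(\sigma\lambda).\]
\end{theorem}

For the rest of the paper we fix a prime $\fp$ of $A$ and set $k=A/\fp$ and $N=|k|=p^r$. We fix a prime $\fP$ of $\overline K$ above $\fp$, with residue field $\kb$. Given a squarefree ideal $\fm$ prime to $\fp$, possibly $\fm=A$, we set
\[E=F_{\fm\fp},\qquad G=\Gal(E/K)=G'\times P,\]
where $P$ is a $p$-group and $G'$ has order prime to $p$. We let $R$ be the integral closure of $A$ in $E$. For a place $w$ of $E$, we write $E_w$, $\cO_w$ and $\kappa_w$ for the completion, its valuation ring and its residue field. We regard $\kappa_w$ as the field of constants in $\cO_w$. Thus $k\subset\kappa_w\subset\cO_w$ when $w\mid\fp$.

Let $\Delta\subset G'$ be the inertia group at $\fp$. It consists of the $\sigma_{aA}$ with $a\in A\setminus\fp$ positive and $a\equiv1\bmod\fm$. Such an element depends only on the image $c\in k^\times$ of $a$. We denote it by $\sigma_c$ and define $\chi:\Delta\cong k^\times$ by $\chi(\sigma_c)=c$. It acts on the $\fp$-torsion of each Hayes module as multiplication by $c$ in the $k$-module structure.

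\begin{lemma}\label{L:uniformizer}
Let $w\mid\fp$ and let $\lambda$ be a nonzero $\fp$-torsion point of a Hayes module. There is a uniformizer $z$ of $E_w$ with $z\equiv\lambda\bmod z^2$ and $\sigma_cz=cz$ for all $c\in k^\times$. Moreover $\fp\cO_w=z^{N-1}\cO_w$ and $\cO_w^\Delta=\kappa_w[[z^{N-1}]]$.
\end{lemma}

\begin{proof}
The ramification index of $w$ over $\fp$ is $N-1$, and $\lambda$ is a uniformizer by Theorem \ref{T:Hayes}(2). Since $\sigma_c\lambda\equiv c\lambda\bmod\lambda^2$, we may take $z=-\sum_{c\in k^\times}c^{-1}\sigma_c\lambda$. The last assertion follows because $\Delta$ fixes $\kappa_w$.
\end{proof}

\begin{definition}\label{D:class module}
Set $E_\infty=E\otimes_KK_\infty$. Following Taelman \cite{Tae10}, the \emph{class module} of $\phi$ over $R$ is the $A$-module
\[H(\phi/R)=\frac{\phi(E_\infty)}{\phi(R)+\exp_\phi(E_\infty)}.\]
It is finite, because $E_\infty/R$ is compact and $\exp_\phi$ has open image.
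\end{definition}

Let $\fa$ be an ideal prime to $\fp$. Choose an ideal $\fb$ prime to $\fp$ with $\fa\fb=aA$ and $a$ positive. The two composites of $\phi_\fa$ and $(\fa*\phi)_\fb$ are $\phi_a$ and $(\fa*\phi)_a$. Hence $\phi_\fa$ induces an isomorphism
\begin{equation}\label{E:isogeny}
\phi_\fa:k\otimes_AH(\phi/R)\xrightarrow{\ \sim\ }k\otimes_AH(\fa*\phi/R).
\end{equation}
If $\fa$ is also prime to $\fm$, then $\sigma_\fa$ induces a second $k$-linear isomorphism between the same spaces.

\begin{definition}\label{D:T}
For an ideal $\fa$ prime to $\fm\fp$, we let $T_\fa$ be the automorphism $\phi_\fa^{-1}\circ\sigma_\fa$ of $k\otimes_AH(\phi/R)$.
\end{definition}

\begin{definition}\label{D:Hecke}
A \emph{Hecke character} of weight $n\geq1$ and modulus $\fm$ is a homomorphism $\Psi$ from the group of fractional ideals prime to $\fm$ to $\overline K^\times$, such that $\Psi(xA)=x^n$ for all $x\in K^\times$ with $x\equiv1\bmod\fm$. We set
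\[L_\fm(\Psi)=\sum_{\fb\subset A,\ (\fb,\fm)=1}\Psi(\fb)^{-1}\in\C_\infty.\]
The least modulus to which $\Psi$ extends is its \emph{conductor}. For this modulus we write $L(\Psi)$.
\end{definition}

The series converges because $v_\infty(\Psi(\fb)^{-1})$ is a positive multiple of $\deg\fb$. We put no sign condition on $x$. This makes $L(\Psi)$ a critical value, and corresponds to the parity of $n$ in \eqref{E:classical}.

For $x$ prime to $\fm$ we have $\Psi(xA)=\epsilon(x)x^n$, where $\epsilon$ is a character of $(A/\fm)^\times$. Since $\overline K^\times$ has no $p$-torsion, the conductor is squarefree. Suppose that $\fm$ is squarefree and prime to $\fp$. Then $\Psi(\fa)$ is a $\fP$-unit for $\fa$ prime to $\fm\fp$, and
\[\psi(\sigma_\fa)=\Psi(\fa)\bmod\fP\]
defines a character $\psi:G\to\kb^\times$, which we call the \emph{reduction} of $\Psi$. It is trivial on $G_\infty$ and on $P$, and $\psi|_\Delta=\chi^n$. A prime dividing $\fm$ is ramified for $\psi$ exactly when it divides the conductor of $\Psi$.

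\begin{lemma}\label{L:lifting}
Every continuous character $\psi:\Gal(K^{\mathrm{ab}}/K)\to\kb^\times$ which is split at $\infty$ is the reduction of a Hecke character of weight $1\leq n\leq N-1$ and of conductor prime to $\fp$.
\end{lemma}

\begin{proof}
The character $\psi$ is tame, so it is a ray class character modulo $\fm\fp$ for some squarefree $\fm$ prime to $\fp$. For $x$ prime to $\fm\fp$ we then have $\psi(\sigma_{xA})=\epsilon(x)(x\bmod\fp)^n$, where $1\leq n\leq N-1$ and $\epsilon$ is a character of $(A/\fm)^\times$. Reduction modulo $\fP$ identifies $\overline\F_q\subset\overline K$ with $\kb$, so we may view $\epsilon$ as taking values in $\overline K$. The map $xA\mapsto\epsilon(x)x^n$ is well defined on principal ideals prime to $\fm$. As $\overline K^\times$ is divisible, it extends to a Hecke character. The reduction of this character differs from $\psi$ by a character of $\Pic A$, which we remove by twisting.
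\end{proof}

\section{The Residue Pairing}\label{S:pairing}
In this section we compute the dual of $k\otimes_AH(\phi/R)$. We first attach a local pairing to any additive polynomial with rational roots. We then specialize to an isogeny of Hayes modules and sum over the places at infinity. Unadorned tensor products in this section are over $\F_p$, and $\wp(X)=X^p-X$.

\begin{definition}\label{D:mu}
Let $\bL$ be a field of characteristic $p$, and let $\xi\in\bL[X]$ be a monic separable additive polynomial whose zero set $V$ lies in $\bL$. Let $g\in V\otimes\bL[X]$ be the unique element of degree less than $|V|$ with $g(v)=v\otimes1$ for all $v\in V$. It is additive, since $g(X+Y)-g(X)-g(Y)$ vanishes on $V\times V$. Hence $(1\otimes\wp)g$ has degree at most $|V|$. It vanishes on $V$, so
\[(1\otimes\wp)g=\mu_\xi\cdot\xi\]
for a unique element $\mu_\xi\in V\otimes\bL$.
\end{definition}

\begin{lemma}\label{L:mu}
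Let $S$ be a commutative $\bL$-algebra.
\begin{enumerate}
\item The map $x\mapsto\mu_\xi x$ induces an isomorphism $S/\xi(S)\cong V\otimes(S/\wp(S))$. The same holds for a subring $S\subset\bL$ which contains $V$ and $1/\xi'(0)$.
\item Let $\xi_1$ be a second such polynomial, with zero set $V_1$. If $\alpha,\beta\in\bL[X]$ are additive and $\beta\circ\xi=\xi_1\circ\alpha$, then for $x\in S$ we have
\[\mu_{\xi_1}\beta(x)=(\alpha\otimes1)(\mu_\xi x)\quad\text{in }V_1\otimes(S/\wp(S)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $g$ and $\mu_\xi$ give a morphism between the exact sequences of \'etale sheaves
\[0\to V\to\G_a\xrightarrow{\ \xi\ }\G_a\to0,\qquad 0\to V\to V\otimes\G_a\xrightarrow{1\otimes\wp}V\otimes\G_a\to0,\]
which is the identity on $V$. Since $H^1(S,\G_a)=0$, the connecting maps identify both groups in (1) with $H^1(S,V)$. By Lagrange interpolation, all of this is defined over a subring as in (1). Part (2) is the naturality of the connecting map for the morphism of sequences $(\alpha,\beta)$.
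\end{proof}

We recall some standard facts about differentials (see \cite{Ser58}). Let $\Omega_E$ and $\Omega_R$ be the modules of K\"ahler differentials over $\F_q$, and let $\mathcal C$ be the Cartier operator. Its fixed space is $\Omega_E^{\log}=\dlog E^\times$. The form $\dlog f$ has at most simple poles, and its residue at $w$ is the order of $f$ at $w$ modulo $p$. Setting $\Omega_R^{\log}=\Omega_R\cap\Omega_E^{\log}$, we therefore have an exact sequence of $G$-modules
\begin{equation}\label{E:Kummer}
0\to R^\times/R^{\times p}\xrightarrow{\dlog}\Omega_R^{\log}\to(\Pic R)[p]\to0.
\end{equation}
For $x\in E_w$ and $\delta\in\Omega_E$ we have $\Res_w(x^p\delta)=\Res_w(x\,\mathcal C\delta)^p$. Thus for $\delta\in\Omega_E^{\log}$ the functional
\[\ell_{w,\delta}(x)=\Tr_{\kappa_w/\F_p}\Res_w(x\delta)\]
vanishes on $\wp(E_w)$.

\begin{definition}\label{D:local pairing}
Let $\xi$ and $V$ be as in Definition \ref{D:mu}, with $\bL=E_w$. For $x\in E_w$ and $\delta\in\Omega_E^{\log}$ we set
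\[\langle x,\delta\rangle_{\xi,w}=(1\otimes\ell_{w,\delta})(\mu_\xi x)\in V.\]
\end{definition}

In the situation of Lemma \ref{L:mu}(2) we obtain
\begin{equation}\label{E:functorial}
\langle\beta(x),\delta\rangle_{\xi_1,w}=\alpha\bigl(\langle x,\delta\rangle_{\xi,w}\bigr).
\end{equation}

We now fix a Hayes module $\phi$. Let $\phi^\flat$ be the Hayes module with $\fp*\phi^\flat=\phi$, and set
\[\xi=\phi^\flat_\fp:\phi^\flat\to\phi,\qquad V=\phi^\flat[\fp]\subset R.\]
Then $V$ is a one-dimensional $k$-vector space, and we write $c\cdot v$ for its scalar multiplication. We extend $\langle x,\delta\rangle_{\xi,w}$ by $k$-linearity to $\delta\in k\otimes\Omega_E^{\log}$. If $\delta=\sum c_i\otimes\delta_i$, where the $c_i$ form a basis of $k$ over $\F_p$, we call $\delta$ regular at $w$ when every $\delta_i$ is. For $w\mid\fp$ we write $m_w(\delta)=\sum c_i\delta_i$, a differential of $E_w$.

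\begin{proposition}\label{P:local}
Let $w$ be a finite place of $E$ and let $\delta\in k\otimes\Omega_E^{\log}$.
\begin{enumerate}
\item If $w\nmid\fp$, then $\langle\cO_w,\delta\rangle_{\xi,w}=0$ if and only if $\delta$ is regular at $w$.
\item If $w\mid\fp$, then $\langle\cO_w,\delta\rangle_{\xi,w}=0$ if and only if $\delta$ is regular at $w$ and $m_w(\delta)$ vanishes modulo $\fp$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $w\nmid\fp$, then $\xi'(0)$ is a unit at $w$. By Lemma \ref{L:mu}(1), the elements $\mu_\xi x$ with $x\in\cO_w$ fill out $V\otimes(\cO_w/\wp(\cO_w))$. So the condition says that each $\ell_{w,\delta_i}$ vanishes on $\cO_w$, which proves (1).

Now let $w\mid\fp$, let $z$ be as in Lemma \ref{L:uniformizer}, and fix a nonzero $v\in V$. We compare $\xi$ with $\xi_0=X^N-X$, whose zero set is $k$. For $c\in k$ we have $c\,\xi_0(X)=\wp\bigl(\sum_{i<r}(cX)^{p^i}\bigr)$. Since $\mu_\wp=1\otimes 1$, equation \eqref{E:functorial} gives $\Tr_{k/\F_p}(c\langle x,\delta_i\rangle_{\xi_0,w})=\ell_{w,\delta_i}(cx)$. This holds for all $c$, so
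\begin{equation}\label{E:xi0}
\langle x,\delta_i\rangle_{\xi_0,w}=\Tr_{\kappa_w/k}\Res_w(x\delta_i).
\end{equation}

The additive map $k\to E_w$, $c\mapsto c\cdot v$, is given by a unique polynomial $\alpha(X)=\sum_{i<r}z_iX^{p^i}$, where
\[z_i=-\sum_{c\in k^\times}c^{-p^i}\sigma_cv.\]
We have $z_i\in z\cO_w$ and $\sigma_cz_i=c^{p^i}z_i$. As $p^i\leq N-1$, it follows that $z_i\in z^{p^i}\cO_w$. Since $v=\sum z_i$ is a uniformizer, so is $z_0$. Thus $\alpha(X/z)$ has coefficients in $\cO_w$, and its linear coefficient is a unit.

The polynomial $\xi(\alpha(X/z))$ vanishes on $zk$, which is the zero set of the monic polynomial $X^N-z^{N-1}X$. Right division of additive polynomials gives an additive $\beta\in\cO_w[X]$ with
\[\xi(\alpha(X/z))=\beta(X^N-z^{N-1}X),\quad\text{that is,}\quad\xi(\alpha(X))=\beta(z^N\xi_0(X)).\]
Since $\xi'(0)$ has order $N-1$ at $w$, the linear coefficient of $\beta$ is a unit. Hence $\beta$ is bijective on $z\cO_w$. Also $\xi\equiv X^N\bmod z$, so $\xi$ is bijective on $\kappa_w$. Therefore $\cO_w=\beta(\cO_w)+\xi(\cO_w)$. The pairing vanishes on $\xi(\cO_w)$, while \eqref{E:functorial} and \eqref{E:xi0} give
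\[\langle\beta(x),\delta\rangle_{\xi,w}=\Tr_{\kappa_w/k}\Res_w\bigl(z^{-N}x\,m_w(\delta)\bigr)\cdot v.\]
Write $m_w(\delta)=\sum_{j\geq0}a_jz^{j-1}dz$ with $a_j\in\kappa_w$. We have shown that $\langle\cO_w,\delta\rangle_{\xi,w}=0$ if and only if $a_0=\dots=a_N=0$.

The form $m_w(\delta)$ is fixed by $\mathcal C^r$, so $a_N=a_1^N$ and the last condition is redundant. The residues of the $\delta_i$ lie in $\F_p$, so $a_0=\sum c_i\Res_w\delta_i$ vanishes if and only if $\delta$ is regular at $w$. Since $\fp\cO_w=z^{N-1}\cO_w$, this proves (2).
\end{proof}

\begin{definition}\label{D:Selmer}
We let $\cS(R)$ be the kernel of the $k[G]$-linear map
\[\loc:k\otimes\Omega_R^{\log}\to\Omega_R/\fp\Omega_R,\qquad(a\bmod\fp)\otimes\delta\mapsto a\delta.\]
For $x=(x_w)\in E_\infty$ and $\delta\in\cS(R)$, the \emph{residue pairing} is
\[\langle x,\delta\rangle_\xi=\sum_{w\mid\infty}\langle x_w,\delta\rangle_{\xi,w}\in V.\]
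\end{definition}

\begin{theorem}\label{T:duality}
The residue pairing induces a perfect $k$-bilinear pairing
\[\bigl(k\otimes_AH(\phi/R)\bigr)\times\cS(R)\to V.\]
For every ideal $\fa$ prime to $\fm\fp$ we have $\langle T_\fa x,\sigma_\fa\delta\rangle_\xi=\langle x,\delta\rangle_\xi$. In particular, $\sigma_\fa\mapsto T_\fa$ is a well-defined action of $G$ on $k\otimes_AH(\phi/R)$, and it is dual to the action on $\cS(R)$.
\end{theorem}

\begin{proof}
Let $\bA$ be the ring of adeles of $E$. By residue duality, the continuous homomorphisms from the compact group $\bA/E$ to $\F_p$ correspond bijectively to the $\delta\in\Omega_E$, through $\delta\mapsto\sum_w\ell_{w,\delta}$. The adjoint of $\wp$ is $\mathcal C-1$. So the compact group $Y=\bA/(E+\wp(\bA))$ has dual $\Omega_E^{\log}$. Lemma \ref{L:mu}(1), applied to $E$ and to $\bA$, shows that multiplication by $\mu_\xi$ is an isomorphism of compact groups
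\begin{equation}\label{E:adelic}
\bA/(E+\xi(\bA))\cong V\otimes Y.
\end{equation}
Since $\phi_a\circ\xi=\xi\circ\phi^\flat_a$, Lemma \ref{L:mu}(2) shows that \eqref{E:adelic} is $A$-linear, where $A$ acts through $\phi$ on the left and through $V$ on the right. Hence the continuous $A$-linear maps from \eqref{E:adelic} to $V$ correspond bijectively to the $\delta\in k\otimes\Omega_E^{\log}$, through $\delta\mapsto\sum_w\langle\,\cdot\,,\delta\rangle_{\xi,w}$.

Let $Q=E_\infty/R$. By strong approximation, $Q/\xi(Q)$ is the quotient of \eqref{E:adelic} by the image of $\prod_{w\nmid\infty}\cO_w$. In particular it is killed by $\fp$. The image of $\exp_\phi$ is a divisible $A$-module, so it maps to zero in $Q/\xi(Q)$. Thus $Q/\xi(Q)$ is the cokernel of
\[\xi:k\otimes_AH(\phi^\flat/R)\to k\otimes_AH(\phi/R).\]
This map is zero. Indeed, choose $\fb$ prime to $\fp$ with $\fb\fp=aA$ and $a$ positive. Then $\fb*\phi=\phi^\flat$ and $\xi\circ\phi_\fb=\phi_a$, where $\phi_\fb$ induces an isomorphism by \eqref{E:isogeny} and $a\in\fp$. We conclude that $Q/\xi(Q)=k\otimes_AH(\phi/R)$. By Proposition \ref{P:local}, the $A$-linear maps from this finite group to $V$ correspond exactly to the $\delta\in\cS(R)$. So the pairing is perfect.

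Finally, let $\sigma=\sigma_\fa$. The pairing for $\fa*\phi$ is the one attached to $\sigma\xi$, and by transport of structure
\[\langle\sigma x,\sigma\delta\rangle_{\sigma\xi}=\sigma\langle x,\delta\rangle_\xi.\]
By Theorem \ref{T:Hayes}(1), both $\phi_\fa\circ\xi$ and $(\sigma\xi)\circ\phi^\flat_\fa$ equal $\phi^\flat_{\fa\fp}$. By Theorem \ref{T:Hayes}(4), $\phi^\flat_\fa$ agrees with $\sigma$ on $V$. So \eqref{E:functorial} gives
\[\langle\phi_\fa y,\sigma\delta\rangle_{\sigma\xi}=\sigma\langle y,\sigma\delta\rangle_\xi.\]
Taking $y=T_\fa x$ and comparing the two formulas finishes the proof.
\end{proof}

\begin{lemma}\label{L:descent}
Let $\fq\nmid\fm\fp$ be a prime, let $R'$ be the integral closure of $A$ in $E'=F_{\fm\fq\fp}$, and let $\Gamma=\Gal(E'/E)$. Then $\cS(R')^\Gamma=\cS(R)$.
\end{lemma}

\begin{proof}
The Cartier operator commutes with separable pullback, so $(\Omega_{E'}^{\log})^\Gamma=\Omega_E^{\log}$. The group $\Gamma\cong(A/\fq)^\times$ has order prime to $p$, so a form in $\Omega_E^{\log}$ is regular on $R'$ if and only if it is regular on $R$. Since $R'/R$ is \'etale above $\fp$, the map $\Omega_R/\fp\Omega_R\to\Omega_{R'}/\fp\Omega_{R'}$ is injective.
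\end{proof}

\section{Logarithmic Derivatives and Critical Values}\label{S:values}
In this section we evaluate the map $\loc$ on logarithmic derivatives of torsion points. Let $w$ be the place of $E$ below $\fP$, so that $\kappa_w\subset\kb$. A bar over an element denotes reduction modulo $\fP$. We fix a nonzero $\lambda\in\phi[\fp]$ and a uniformizer $z\equiv\lambda\bmod z^2$ as in Lemma \ref{L:uniformizer}. For a differential $\delta$ regular at $w$ we write
\[\delta=\sum_{j\geq1}a_j(\delta)z^{j-1}dz,\qquad a_j(\delta)\in\kappa_w.\]
For $1\leq j\leq N-1$ we extend $a_j$ to a $\kb$-linear functional on
\[M=\kb\otimes_k(\Omega_R/\fp\Omega_R).\]

Let $W$ be the ring of Witt vectors of $\kb$. For a character $\psi:G\to\kb^\times$ with Teichm\"uller lift $\tilde\psi$, we set
\[e_\psi=\frac1{|G'|}\sum_{\sigma\in G'}\tilde\psi(\sigma)^{-1}\sigma\in W[G].\]
Since $P$ is a $p$-group, a $\kb[G]$-module contains an eigenvector with character $\psi$ if and only if its $e_\psi$-part is nonzero.

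\begin{lemma}\label{L:M}
Suppose that $\psi|_\Delta=\chi^n$ with $1\leq n\leq N-1$. Then $\dim e_\psi M=|P|$. If $y\in M$ satisfies $\sigma y=\psi(\sigma)y$ for all $\sigma\in G$, then $y=0$ if and only if $a_n(y)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:uniformizer}, the $\chi^n$-part of $\Omega_R/\fp\Omega_R$ is a direct sum over the places $w'\mid\fp$ of one-dimensional $\kappa_{w'}$-spaces. The summand at $w$ is $\kappa_wz^{n-1}dz$. So the $\chi^n$-part $M_n$ of $M$ has dimension $[G:\Delta]$.

The group $G$ permutes the summands transitively. The stabilizer of $w$ acts semilinearly on its summand, and induces all of $\Gal(\kappa_w/k)$. By independence of characters, the $G$-translates of $a_n$ span the dual of $M_n$. This proves the second assertion. Since $a_n$ is an eigenvector for $\Delta$, it also shows that $M_n$ is induced from the character $\chi^n$ of $\Delta$. As $\Delta\subset G'$, the first assertion follows.
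\end{proof}

For a lattice $\Lambda$ and $\omega\notin\Lambda$, we define the Eisenstein numbers
\[\cE_j(\omega,\Lambda)=\sum_{y\in\omega+\Lambda}y^{-j},\qquad j\geq1.\]
Taking the logarithmic derivative of $e_\Lambda(X-\omega)$ gives
\begin{equation}\label{E:generating}
\frac1{e_\Lambda(X)-e_\Lambda(\omega)}=-\sum_{j\geq1}\cE_j(\omega,\Lambda)X^{j-1}.
\end{equation}
The next lemma extends a computation made for the Carlitz module in \cite{Oka91} and \cite[\S 8]{Tae12}.

\begin{lemma}\label{L:expansion}
Let $\phi'$ be any Hayes module, with period lattice $\Lambda'$, and let $t=e_{\Lambda'}(\omega)$ be a nonzero $\fm$-torsion point. For $1\leq j\leq N-1$, the number $\cE_j=\cE_j(\omega,\Lambda')$ lies in $E$ and is integral at $w$. If $v\in\phi'[\fp]$ and $v\equiv uz\bmod z^2$ with $u\in\kappa_w$, then
\[\dlog(t-v)\equiv\dlog t-\sum_{j=1}^{N-1}u^j\,\overline{\cE}_j\,z^{j-1}dz\pmod{z^{N-1}dz}.\]
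Moreover $a_j(\dlog t)=0$ for $j<N-1$.
\end{lemma}

\begin{proof}
Write $e_{\Lambda'}(X)=\sum e_iX^{q^i}$, with $e_i\in F$. The functional equation expresses $(a^{q^i}-a)e_i$ as a polynomial over $B$ in $e_0,\dots,e_{i-1}$. Choosing $a\in A$ whose image generates $k$ over $\F_q$, we see that $e_i$ is integral at $w$ for $q^i<N$. By Theorem \ref{T:Hayes}(2), $t$ is a unit at $w$. The first assertion now follows from \eqref{E:generating}.

Put $\overline e(X)=\sum_{q^i<N}\overline e_iX^{q^i}\in\kappa_w[X]$. This polynomial defines a $\Delta$-equivariant bijection of $z\cO_w/z^N\cO_w$. Every element of $\cO_w^\Delta$ is congruent to its reduction modulo $z^{N-1}$, so the functional equation gives
\[\phi'_a(\overline e(y))\equiv\overline e(\overline ay)\pmod{z^N},\qquad a\in A,\ y\in z\cO_w.\]
Choose $y$ with $v\equiv\overline e(y)\bmod z^N$. Since $\sigma_cv=\phi'_a(v)$ when $\overline a=c$, we get $\sigma_cy\equiv cy\bmod z^N$ for all $c\in k^\times$. Hence $y\equiv uz\bmod z^N$, and
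\[v\equiv\overline e(uz)\pmod{z^N},\qquad dv\equiv u\,dz\pmod{z^Ndz}.\]
As $t\in\cO_w^\Delta$, we have $t\equiv\overline t\bmod z^{N-1}$ and $dt\in z^{N-2}\cO_w\,dz$. This proves the last assertion. It also gives
\[\dlog(t-v)=\frac{dt}{t-v}+\frac{dv}{v-t}\equiv\frac{dt}t+\frac{u\,dz}{\overline e(uz)-\overline t}\pmod{z^{N-1}dz},\]
and we conclude by \eqref{E:generating}.
\end{proof}

\begin{definition}\label{D:epsilon}
Let $\Psi$ be a Hecke character of weight $1\leq n\leq N-1$, with a squarefree modulus $\fm\neq A$ prime to $\fp$. Let $\Lambda$ be the period lattice of $\phi$. Write $\Lambda=\omega\fm\fc^{-1}$, where $\omega\in\C_\infty^\times$ and $\fc$ is an ideal prime to $\fm\fp$. Then $t=e_\Lambda(\omega)$ generates $\phi[\fm]$. We set
\[\varepsilon=\begin{cases}t-\lambda&\text{if }n<N-1,\\[2pt]\phi_\fp(t)=\prod_{v\in\phi[\fp]}(t-v)&\text{if }n=N-1.\end{cases}\]
\end{definition}

\begin{theorem}\label{T:value}
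Let $\Psi$ and $\varepsilon$ be as in Definition \ref{D:epsilon}, let $\psi$ be the reduction of $\Psi$, and let $\tilde\pi\in\Lambda\setminus\fp\Lambda$. Then $L_\fm(\Psi)/\tilde\pi^n$ lies in $\overline K$ and is $\fP$-integral. For some $C\in\kb^\times$ we have
\[\sum_{\sigma\in G}\psi(\sigma)^{-1}a_n(\dlog\sigma\varepsilon)=C\cdot\overline{L_\fm(\Psi)/\tilde\pi^n}.\]
\end{theorem}

\begin{proof}
Let $\fa$ be an ideal prime to $\fm\fp$, and put $b=\partial\phi_\fa$, a unit at $w$. By Theorem \ref{T:Hayes}, the module $\fa*\phi$ has lattice $\Lambda'=b\fa^{-1}\Lambda$, and
\[\sigma_\fa t=e_{\Lambda'}(b\omega),\qquad\sigma_\fa\lambda\equiv\overline bz\bmod z^2,\qquad b^n\cE_n(b\omega,\Lambda')=\cE_n(\omega,\fa^{-1}\Lambda).\]
We apply Lemma \ref{L:expansion} to $\fa*\phi$. If $n<N-1$, we take $v=\sigma_\fa\lambda$. If $n=N-1$, we sum over all $v\in(\fa*\phi)[\fp]$. In that case $u$ runs through $\overline bk$, the $N$ terms $\dlog\sigma_\fa t$ cancel, and $\sum u^{N-1}=-\overline b^{\,N-1}$. In both cases $\cE_n(\omega,\fa^{-1}\Lambda)$ is algebraic and $\fP$-integral, and
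\begin{equation}\label{E:coefficient}
a_n(\dlog\sigma_\fa\varepsilon)=\pm\,\overline{\cE_n(\omega,\fa^{-1}\Lambda)},
\end{equation}
with a sign independent of $\fa$.

Since $\fm\neq A$, the map $x\mapsto x\fa\fc$ is a bijection from $1+(\fa\fc)^{-1}\fm$ to the set of ideals $\fb\subset A$ in the class of $\fa\fc$ in the ordinary ray class group modulo $\fm$. Also $\Psi(x\fa\fc)=x^n\Psi(\fa\fc)$. Therefore
\[\Psi(\fa)^{-1}\cE_n(\omega,\fa^{-1}\Lambda)=\Psi(\fc)\,\omega^{-n}\sum_{\fb\sim\fa\fc}\Psi(\fb)^{-1}.\]
Now let $\sigma_\fa$ run through $G$. The kernel of the map from $G$ onto the ray class group modulo $\fm$ is a quotient of $k^\times\times\F_\infty^\times$, so its order $h$ is prime to $p$. We obtain
\[\sum_{\sigma_\fa\in G}\Psi(\fa)^{-1}\cE_n(\omega,\fa^{-1}\Lambda)=h\,\Psi(\fc)\,\omega^{-n}L_\fm(\Psi).\]
The numbers $h$, $\Psi(\fc)$ and $\tilde\pi/\omega$ are $\fP$-units, so the theorem follows from \eqref{E:coefficient}.
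\end{proof}

\begin{remark}
The algebraicity of critical values through Eisenstein numbers goes back to Carlitz and Goss; see \cite[Ch. 8]{Gos96}. What we need from Theorem \ref{T:value} is the congruence.
\end{remark}

\section{The Herbrand--Ribet Criterion}\label{S:criterion}
In this section we decide when the conjugates of $\varepsilon$ generate the $e_\psi$-part of the unit group, and we deduce the main theorem. We let $v_p$ be the valuation on an algebraic closure of $W[1/p]$ with $v_p(p)=1$, and we let $\widehat P$ be the group of characters of $P$ with values in this field. The first proposition is the class number formula of Goss and Sinnott \cite{GS85}. We recall the argument, since $p$ may divide $|G|$ here.

\begin{proposition}\label{P:GS}
Let $\Cl^0(E)$ be the group of divisor classes of degree zero. For every nontrivial character $\psi:G\to\kb^\times$ we have
\[\length_We_\psi\bigl(W\otimes_\Z\Cl^0(E)\bigr)=\sum_{\eta\in\widehat P}v_p\bigl(L((\tilde\psi\eta)^{-1},1)\bigr).\]
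\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of the smooth projective curve of $E$, regarded as a curve over $\F_q$, and let $\Fr$ be its Frobenius endomorphism. Then $\Z_p\otimes\Cl^0(E)\cong T_pJ/(1-\Fr)T_pJ$. Hence the length is the sum, over the characters $\rho=\tilde\psi\eta$, of the valuation of the determinant of $1-\Fr$ on the $\rho$-part of the rational $p$-adic Tate module.

By Weil's theorem (see \cite[Ch. V]{Tat84}), the determinant of $1-u\Fr$ on the $\rho$-part of the $\ell$-adic Tate module, for $\ell\neq p$, is $L(\rho^{-1},u)$. If $\rho$ comes from an extension of constants, one must multiply this by $(1-\zeta u)(1-q\zeta u)$, where $\zeta$ is a root of unity of the same order as $\rho$. At $u=1$ this factor is a $p$-adic unit, because $\psi\neq1$.

An endomorphism of $J$ has the same characteristic polynomial on the $\ell$-adic Tate module and on the Dieudonn\'e module \cite[Ch. V]{Dem72}. Applying this to the endomorphisms $\sigma\Fr^j$, we see that $\Fr$ has the same eigenvalues on the $\rho$-parts of both. The eigenvalues which are $p$-adic units are those on the $p$-adic Tate module. For each other eigenvalue $\alpha$, the number $1-\alpha$ is a unit. The formula follows.
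\end{proof}

\begin{definition}\label{D:admissible}
Let $\Psi$ be a Hecke character with reduction $\psi$. A modulus $\fm$ of $\Psi$ is \emph{admissible} if it is squarefree, prime to $\fp$ and different from $A$, and if $\psi(\sigma_\fq)\neq1$ for every prime $\fq\mid\fm$ which does not divide the conductor of $\Psi$.
\end{definition}

\begin{proposition}\label{P:index}
Let $\Psi$ have weight $1\leq n\leq N-1$, reduction $\psi\neq1$ and admissible modulus $\fm$. Let $\varepsilon$ be as in Definition \ref{D:epsilon}, and set $U=e_\psi(W\otimes_\Z R^\times)$. Then $U$ is free of rank $|P|$ over $W$, it contains $\varepsilon_\psi=e_\psi(1\otimes\varepsilon)$, and
\[\length_W\bigl(U/W[P]\varepsilon_\psi\bigr)=\length_We_\psi(W\otimes_\Z\Pic R).\]
\end{proposition}

\begin{proof}
Put $\fn=\fm\fp$ if $n<N-1$, and $\fn=\fm$ if $n=N-1$. Then $\varepsilon$ generates the $\fn$-torsion of a Hayes module. Suppose that $\fn$ is not prime. At any finite place, $\varepsilon$ has a nonzero primary component of order prime to that place. This component survives reduction, so $\varepsilon$ is a unit. If instead $\fn$ is prime, then by Theorem \ref{T:Hayes}(2) a power of $\varepsilon R$ equals $\fn R$. In both cases the ideal $\varepsilon R$ is $G$-invariant. As $\psi\neq1$, it follows that $\varepsilon_\psi\in U$.

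Let $\Div_\infty$ be the group of divisors of $E$ supported above $\infty$, and put $D=e_\psi(W\otimes\Div_\infty)$. Since $G_\infty\subset G'$ and $\psi$ is trivial on $G_\infty$, the module $D$ is free of rank one over $W[P]$. It is generated by $e_\psi w_0$, where $w_0$ is the place given by $E\subset\C_\infty$. The constants of $E$ have order prime to $p$, and $e_\psi$ kills trivial $G$-modules. So we have an exact sequence
\begin{equation}\label{E:four term}
0\to U\to D\to e_\psi(W\otimes\Cl^0(E))\to e_\psi(W\otimes\Pic R)\to0.
\end{equation}
In particular $U$ is free of rank $|P|$ over $W$.

Up to a $p$-adic unit, the image of $\varepsilon_\psi$ in $D$ is $\Theta e_\psi w_0$, where
\[\Theta=\sum_{\sigma\in G}v_\infty(\sigma\varepsilon)\,\sigma^{-1}\in\Z_p[G].\]
Each character $\rho=\tilde\psi\eta$ factors through $\Gal(F_\fn/K)/G_\infty$, which is the quotient of $G$ by a subgroup of order prime to $p$. By Theorem \ref{T:Stark}, $\rho(\Theta)$ is a $p$-adic unit times $L_\fn(\rho^{-1},1)$.

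At a prime $\fq\mid\fn$, either $\rho$ is ramified, or $1-\rho(\sigma_\fq)^{-1}$ is a unit by admissibility. Here we use that $\psi$ is ramified at $\fp$ when $n<N-1$. Thus $v_p(\rho(\Theta))=v_p(L(\rho^{-1},1))$. The determinant of $\Theta$ on $D$ is the product of the $\rho(\Theta)$. By Proposition \ref{P:GS}, the modules $D/W[P]\varepsilon_\psi$ and $e_\psi(W\otimes\Cl^0(E))$ therefore have the same length. We conclude by \eqref{E:four term}.
\end{proof}

\begin{theorem}[Herbrand--Ribet Criterion]\label{T:main}
Let $K$ be any global function field and let $\infty$ be any place of $K$. Let $\fp$ be a prime of $A$, and let $\fP$ be a prime of $\overline K$ above it, with residue field $\kb$. Let $\Psi$ be a Hecke character of weight $1\leq n\leq|A/\fp|-1$ and conductor $\fm$ prime to $\fp$, whose reduction $\psi$ modulo $\fP$ is nontrivial. Let $\phi$ be a Hayes module with period lattice $\Lambda$, let $\tilde\pi\in\Lambda\setminus\fp\Lambda$, and let $R$ be the integral closure of $A$ in $F(\phi[\fm\fp])$. Then $L(\Psi)/\tilde\pi^n$ is algebraic and $\fP$-integral, and the following are equivalent.
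\begin{enumerate}
\item The prime $\fP$ divides $L(\Psi)/\tilde\pi^n$.
\item There is a nonzero $x\in\kb\otimes_AH(\phi/R)$ with $T_\fa x=\psi(\sigma_\fa)^{-1}x$ for all ideals $\fa$ prime to $\fm\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:duality}, condition (2) is equivalent to
\begin{equation}\label{E:Selmer nonzero}
e_\psi\bigl(\kb\otimes_k\cS(R)\bigr)\neq0.
\end{equation}
If $\fm\neq A$, then $\fm$ is admissible. If $\fm=A$, we choose a prime $\fq\neq\fp$ with $\psi(\sigma_\fq)\neq1$ and replace $\fm$ by the admissible modulus $\fq$. By Lemma \ref{L:descent} this does not affect \eqref{E:Selmer nonzero}. It multiplies $L(\Psi)$ by the $\fP$-unit $1-\Psi(\fq)^{-1}$. So we may assume that $\fm$ is admissible, and work with $L_\fm(\Psi)$. Algebraicity and integrality then follow from Theorem \ref{T:value}.

Put $Z=e_\psi(\kb\otimes_{\F_p}\Omega_R^{\log})$. Condition \eqref{E:Selmer nonzero} says that
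\[\loc:Z\to e_\psi M\]
is not injective. The target has dimension $|P|$ by Lemma \ref{L:M}. By \eqref{E:Kummer} and Proposition \ref{P:index}, $Z$ contains $U/pU$ and
\[\dim Z=|P|+d_\psi,\qquad d_\psi=\dim e_\psi(\kb\otimes_\Z\Pic R).\]
Let $s\in U/pU\subset Z$ be the image of $\varepsilon_\psi$, and let $\nu=\sum_{\sigma\in P}\sigma$. Every nonzero ideal of $\kb[P]$ contains $\nu$. Thus an element $y$ of a $\kb[P]$-module generates a submodule of dimension $|P|$ if and only if $\nu y\neq0$. By Proposition \ref{P:index} and Nakayama's lemma,
\begin{equation}\label{E:first}
\nu s\neq0\quad\Longleftrightarrow\quad\kb[P]s=U/pU\quad\Longleftrightarrow\quad d_\psi=0.
\end{equation}
The group $G$ acts on $\nu s=|G'|^{-1}\sum_{\sigma\in G}\psi(\sigma)^{-1}\otimes\dlog\sigma\varepsilon$ through $\psi$. By Lemma \ref{L:M} and Theorem \ref{T:value},
\begin{equation}\label{E:second}
\loc(\nu s)\neq0\quad\Longleftrightarrow\quad\fP\nmid L_\fm(\Psi)/\tilde\pi^n.
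\end{equation}

Suppose that $\loc$ is injective on $Z$. Then $\dim Z\leq|P|$, so $d_\psi=0$. By \eqref{E:first} we have $\nu s\neq0$, and hence $\loc(\nu s)\neq0$. By \eqref{E:second}, condition (1) fails.

Conversely, suppose that (1) fails. Then $\nu\loc(s)\neq0$ by \eqref{E:second}, so $\loc(Z)$ has dimension $|P|$. Also $\nu s\neq0$, so $\dim Z=|P|$ by \eqref{E:first}. Hence $\loc$ is injective on $Z$.
\end{proof}

Theorem \ref{T:intro} is the case $\Psi(\fa)=[\fa]^n$. We can also give a criterion which uses only the natural action of $\Delta$ on the class module. This action exists because $\Delta$ fixes $\phi$.

\begin{corollary}\label{C:Delta}
Suppose that $\infty$ has degree one and $\fm=A$. Let $n$ be a multiple of $q-1$ with $0<n<N-1$. Then
\[\bigl(k\otimes_AH(\phi/R)\bigr)(\chi^{1-n})\neq0\quad\Longleftrightarrow\quad\fP\ \Big|\ \prod_\Psi\frac{L(\Psi)}{\tilde\pi^n},\]
where $\Psi$ runs through the Hecke characters of weight $n$ and conductor $A$.
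\end{corollary}

\begin{proof}
For positive $a\in A\setminus\fp$ with image $c\in k^\times$ we have $T_{aA}=c^{-1}\sigma_c$. So the left side holds if and only if condition (2) of Theorem \ref{T:main} holds for some character $\psi$ of $G$ extending $\chi^n$. Here $G_\infty=\chi^{-1}(\F_q^\times)$, so each such $\psi$ is split at $\infty$. By Lemma \ref{L:lifting}, these characters are exactly the reductions of the $\Psi$ in the product.
\end{proof}

The pairing also compares the class module with the ideal class group. For the Carlitz module this is the reflection theorem of \cite{AT12}.

\begin{corollary}\label{C:reflection}
Let $\psi:G\to\kb^\times$ be nontrivial. Put $d_\psi=\dim e_\psi(\kb\otimes_\Z\Pic R)$ and $h_\psi=\dim e_{\psi^{-1}}(\kb\otimes_AH(\phi/R))$, where $G$ acts on the class module through the $T_\fa$. Then
\[0\leq h_\psi-d_\psi\leq|P|\ \text{ if }\psi(G_\infty)=1,\qquad0\leq d_\psi-h_\psi\leq|P|\ \text{ otherwise.}\]
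\end{corollary}

\begin{proof}
By Theorem \ref{T:duality} and Lemma \ref{L:M}, $h_\psi$ is the dimension of the kernel of a map from $e_\psi(\kb\otimes\Omega_R^{\log})$ to a space of dimension $|P|$. The sequence \eqref{E:four term} is exact for every $\psi\neq1$, and $D=0$ if $\psi(G_\infty)\neq1$. So by \eqref{E:Kummer} the source has dimension $d_\psi+|P|$ in the first case and $d_\psi$ in the second.
\end{proof}

\subsection{Example: An Elliptic Curve}
Let $A=\F_2[x,y]/(y^2+y+x^3+x+1)$. This ring has class number one, and its Hayes module (see \cite[Ch. 2]{Tha04}) satisfies
\[\phi_x(X)=xX+(x^2+x)X^2+X^4.\]
Write its lattice as $\Lambda=\tilde\pi A$. Then $\zeta_A(n)/\tilde\pi^n$ is the coefficient of $X^n$ in $X/e_\Lambda(X)$. The coefficients of $e_\Lambda$ satisfy $(x^{2^i}+x)e_i=(x^2+x)e_{i-1}^2+e_{i-2}^4$, which gives
\[e_1=1,\qquad e_2=\frac1{x^2+x},\qquad e_3=\frac{x^2+x+1}{(x^2+x)(x^8+x)}.\]
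The ideal $\fp=(x^2+x+1)$ is prime, because $y^2+y=x$ has no solution in $\F_2[x]/(x^2+x+1)$. So $N=16$. Modulo $\fp$ we have $(e_1,e_2,e_3)\equiv(1,1,0)$. Hence, modulo $\fp$ and $X^{15}$,
\begin{align*}
\frac X{e_\Lambda(X)}&\equiv\frac1{1+X+X^3}\\
&\equiv1+X+X^2+X^4+X^7+X^8+X^9+X^{11}+X^{14}.
\end{align*}
Let $R$ be the integral closure of $A$ in $K(\phi[\fp])$. For $1\leq n\leq14$, Corollary \ref{C:Delta} shows that $(k\otimes_AH(\phi/R))(\chi^{1-n})$ is nonzero exactly when
\[n\in\{3,5,6,10,12,13\}.\]
In particular, this class module needs at least six generators.

Theorem \ref{T:main} decides whether a component vanishes, and it concerns only characters split at $\infty$. This leaves two questions.

\begin{question}
When $P$ is nontrivial, do the Eisenstein numbers in \eqref{E:coefficient} determine the Fitting ideal of $e_{\psi^{-1}}(\kb\otimes_AH(\phi/R))$ over $\kb[P]$?
\end{question}

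\begin{question}
For general $A$, is there a criterion in terms of special values when $\psi$ is not split at $\infty$?
\end{question}

\end{document}
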